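\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title{Chiral differential operators on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
We compute the cohomology of the sheaves of chiral differential operators on the Hopf surface $S^3\times S^1$ at every non-critical level. For any compact Lie group of even dimension, we also decide at which non-critical levels this cohomology reduces to the current algebra.

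According to Witten \cite{W}, the cohomology of a sheaf of chiral differential operators on $X$ is the perturbative chiral algebra of the $(0,2)$ sigma model with target $X$. His non-K\"ahler test case is the Hopf surface, where the sigma model is a WZW model. He constructed a one-parameter family of sheaves and found $\mathfrak{gl}_2$-currents among their global sections. Versions with left-moving fermions were studied in \cite{T} and \cite{AAG}. These papers exhibit subalgebras of the chiral algebra. As far as we know, it has remained open whether the currents account for all of it, and what the higher cohomology is.

Let $X$ be a compact connected Lie group of rank $2\ell$ with a complex structure of Samelson, and let $\fg$ be its complexified Lie algebra. Each level $\kappa$ compatible with the complex structure determines a sheaf $\cD_\kappa$ and an injection
\[
V^\kappa(\fg)\otimes H^\bullet(X;\cO_X)\longrightarrow H^\bullet(X;\cD_\kappa).
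\]
Here $V^\kappa(\fg)$ is the universal affine vertex algebra and $H^\bullet(X;\cO_X)$ is an exterior algebra on $\ell$ generators. We show that this map is bijective if and only if $k+h^\vee$ is {\em not} a positive rational number for any simple factor of $\fg$.

In particular, the map is never bijective at the levels $k=0,1,2,\dots$ of the unitary WZW model. For a group with one simple factor it is then bijective exactly up to conformal weight $k+h^\vee$, and we determine the classes which appear in the next weight. For the Hopf surface we obtain closed formulas for the characters of all cohomology groups. For simple factors of higher rank at positive rational $k+h^\vee$ we prove an alternating sum formula in all weights, but we do not determine all the individual groups.

The proof has two parts. First, the difference of two exact vertex algebroids is a Courant algebroid, and currents of the same level provide it with a flat connection. This makes $\cD_\kappa$ unique up to a unique isomorphism, so that it can be glued from Wakimoto modules, and its cohomology becomes relative Lie algebra cohomology. Second, we let the level vary. The higher cohomology is then torsion over the line of levels, and a determinant measures its size.

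Section 2 contains the uniqueness statement. In Section 3 we construct $\cD_\kappa$, state the results and reduce them to algebra. In Section 4 we compute the determinant. In Section 5 we derive the sum formula and prove the theorems.

Several parts of the argument have antecedents. Chiral differential operators on algebraic homogeneous spaces were constructed in \cite{GMS2}, and the critical level on flag manifolds is the subject of \cite{AM}. At generic level our result is a geometric form of the resolution of the vacuum module by Wakimoto modules \cite{FF}, \cite{F2}; see \cite{G} for related statements at rational levels. Proposition \ref{prop:det} is a variant of the determinant formula of \cite{F1}, and our use of torsion is modelled on \cite{An}. For $\mathfrak{sl}_2$, the submodules of Wakimoto modules at admissible levels were described in \cite{BF}, and algebras closely related to our $H^0$ occur in \cite{CKLR} for $k=-1$ and in \cite{ACGY} for $k=-2+1/u$.

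\section{Vertex algebroids with currents}

\subsection{Chiral differential operators}
Let $X$ be a complex manifold. A {\em sheaf of chiral differential operators} (CDO) is a sheaf of graded vertex algebras $\cD=\bigoplus_{n\ge0}\cD_n$ with $\cD_0=\cO_X$ which is locally isomorphic to the $\beta\gamma$-system with holomorphic coefficients. We take cohomology in each conformal weight $n$ separately.

The sheaf $\cV=\cD_1$ carries the operations
\[
f*v=f_{(-1)}v,\qquad [v,w]=v_{(0)}w,\qquad \langle v,w\rangle=v_{(1)}w,
\]
and it is an extension of $\cT_X$ by $\Omega^1_X$, with projection $\pi:\cV\to\cT_X$. It is an {\em exact vertex algebroid}. Isomorphisms of CDOs which are the identity on $\cO_X$ correspond bijectively to isomorphisms of their vertex algebroids \cite{GMS1}.

\subsection{Differences}
Given two exact vertex algebroids $\cV$ and $\cV'$, let $\cV-\cV'$ be the quotient of $\cV\times_{\cT_X}\cV'$ by the diagonal copy of $\Omega^1_X$. We use the following fact from \cite[Section 4]{Br}. The componentwise operations $*$ and $[\ ,\ ]$, together with the difference of the two pairings, make $\cV-\cV'$ an exact Courant algebroid.

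In particular, $\cV-\cV'$ is an $\cO_X$-module extension of $\cT_X$ by $\Omega^1_X$. Its pairing is $\cO_X$-bilinear and extends the duality between these two sheaves, and
\begin{equation}\label{eq:courant}
[v,fw]=f[v,w]+\pi(v)(f)w,\qquad [v,w]+[w,v]=d\langle v,w\rangle .
\end{equation}

\subsection{Currents}
Suppose that a Lie algebra $\fg$ acts on $X$ by holomorphic vector fields which span $\cT_X$. Let $\kappa$ be an invariant symmetric form on $\fg$.

\subsubsection{Definition}
{\em Currents of level $\kappa$} in a CDO $\cD$ are given by a linear map $J:\fg\to H^0(X;\cD_1)$ which lifts the action and satisfies
\[
[J\xi,J\eta]=J[\xi,\eta],\qquad\langle J\xi,J\eta\rangle=\kappa(\xi,\eta).
\]
Equivalently, $J$ lifts the action and extends to a morphism of vertex algebras $V^\kappa(\fg)\to H^0(X;\cD)$. Since the action spans $\cT_X$, the functions and the currents generate $\cD$.

\subsubsection{Lemma}\label{lem:rigid}
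Two CDOs with currents of the same level are related by a unique isomorphism which is the identity on $\cO_X$ and preserves the currents.

\begin{proof}
Let $(\cV,J)$ and $(\cV',J')$ be the two algebroids. Let $\cL\subset\cV-\cV'$ be the $\cO_X$-submodule generated by the sections $(J\xi,J'\xi)$. It is isotropic because the levels agree, and it surjects onto $\cT_X$. A $1$-form in $\cL$ therefore annihilates $\cT_X$. Hence $\cL\to\cT_X$ is an isomorphism. By \eqref{eq:courant}, $\cL$ is closed under the bracket.

For $v\in\cV'$ there is a unique $\theta(v)\in\cV$ such that the class of $(\theta(v),v)$ lies in $\cL$. The map $\theta$ is the identity on $\Omega^1_X$ and sends $J'$ to $J$. It preserves $*$, the bracket and the pairing, because $\cL$ is a submodule, a subalgebra and isotropic. Uniqueness holds because functions and currents generate.
\end{proof}

\subsubsection{Remark}\label{rem:levels}
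If the levels $\kappa_1$, $\kappa_2$ differ, then $\kappa_1-\kappa_2$ vanishes on the stabilizer of every point $x$. Indeed, for $\xi$ in the stabilizer, the value of $(J\xi,J'\xi)$ at $x$ lies in the isotropic subspace $T^*_xX$.

\section{Compact Lie groups}

\subsection{Complex structures}
Let $K$ be a compact connected Lie group of rank $2\ell$ with maximal torus $T$. Let $G\supset H$ be the complexifications of $K\supset T$. Fix a triangular decomposition $\fg=\fn_-\oplus\fh\oplus\fn$, with unipotent subgroups $N_-$ and $N$. Write $\fg=\fz\oplus\bigoplus_i\fg_i$, where $\fz$ is the center and the $\fg_i$ are simple.

Choose a complex subspace $\fa\subset\fh$ which is a real complement to $\operatorname{Lie}T$, and put
\[
X=G/\exp(\fa)N_-,\qquad Y=G/HN_- .
\]
The group $K$ acts simply transitively on $X$; this is the complex structure of \cite{S}. The projection $\varpi:X\to Y$ is a principal bundle under the compact complex torus $E=H/\exp(\fa)$.

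Translations act trivially on $H^\bullet(E;\cO_E)$, and $H^{>0}(Y;\cO_Y)=0$. Hence restriction to a fiber identifies
\[
\Lambda=H^\bullet(X;\cO_X)
\]
with the exterior algebra $H^\bullet(E;\cO_E)$, and $G$ acts trivially on $\Lambda$.

\subsubsection{Definition}
For an invariant symmetric form $\kappa$ on $\fg$, let $\kappa'$ be the sum of $\kappa$ and one half of the Killing form. We call $\kappa$ {\em compatible} if $\kappa'$ is nondegenerate and $\kappa'|_\fa=0$.

We normalize the form $(\ ,\ )$ on $\fg_i$ so that long roots have square length $2$. Then $\kappa=k_i(\ ,\ )$ and $\kappa'=t_i(\ ,\ )$ on $\fg_i$, where $t_i=k_i+h^\vee_i\ne0$.

\subsubsection{Example}\label{ex:hopf}
Let $X=(\C^2\setminus0)/c^{\Z}$ with $0<|c|<1$. The group $K=SU(2)\times\mathbb R/\Z$ acts by $(g,s)x=c^sgx$, and $\fg=\mathfrak{gl}_2$. The line $\fa$ projects isomorphically onto $\fz$ and onto the Cartan subalgebra of $\mathfrak{sl}_2$. So each level $k\ne-2$ of $\mathfrak{sl}_2$ extends to exactly one compatible $\kappa$.

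\subsection{The Wakimoto realization}\label{ss:wak}
Identify the open $N$-orbit $U\subset Y$ with $N$. Choose coordinates $y_\alpha$ on $U$ of weight $-\alpha$, indexed by the positive roots. Let $a_\alpha$ and $a^*_\alpha$ be the generators of the polynomial $\beta\gamma$-system on $U$ which correspond to $\partial/\partial y_\alpha$ and $y_\alpha$. Let $W$ be the tensor product of this system with the Heisenberg vertex algebra $V^{\kappa'}(\fh)$, whose generators we denote by $b_j$. As a vector space,
\[
W=\C[U]\otimes F,\qquad F=\C[a_{\alpha,-r},\,a^*_{\alpha,-r},\,b_{j,-r}\ ;\ r\ge1].
\]

By the theorem of Wakimoto and Feigin--Frenkel (\cite{FF}, \cite[Chapter 6]{F2}), there is a morphism $V^\kappa(\fg)\to W$ of the form
\begin{equation}\label{eq:wak}
\xi\mapsto\sum_\alpha{:}P^\xi_\alpha(a^*)a_\alpha{:}+\sum_jQ^\xi_j(a^*)b_j+\sum_\alpha R^\xi_\alpha(a^*)\partial a^*_\alpha .
\end{equation}
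Here $\sum P^\xi_\alpha\,\partial/\partial y_\alpha+\sum Q^\xi_jb_j$ is the vector field by which $\xi$ acts on $U\times H\subset G/N_-$. The polynomials $R^\xi_\alpha$ depend affinely on $\kappa$, and $Q^\xi_j=R^\xi_\alpha=0$ for $\xi\in\fn$. The morphism is the tensor product of the identity of $V^\kappa(\fz)$ and the corresponding morphisms for the $\fg_i$.

\subsection{The sheaf $\cD_\kappa$}

\subsubsection{Proposition}
For every compatible $\kappa$ there is a CDO $\cD_\kappa$ on $X$ with currents of level $\kappa$, unique up to a unique isomorphism. It is $G$-equivariant, and $\xi\in\fg$ acts on it by $(J\xi)_{(0)}$.

\begin{proof}
Let $\fe=\fh/\fa$ be the Lie algebra of $E$. Linear coordinates define a translation invariant CDO $\cD_E$ on $E$. Its global sections form the Heisenberg vertex algebra of $\fe\oplus\fe^*$ with the duality pairing. The subspace $\fa$ is maximal isotropic for $\kappa'|_\fh$. The choice of an isotropic complement gives an isometry $\fh\cong\fe\oplus\fe^*$ which lifts the projection $\fh\to\fe$.

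Thus $W$ embeds in the sections of the product CDO on $\varpi^{-1}(U)=U\times E$, and \eqref{eq:wak} provides this CDO with currents. Transport by $g\in G$ gives a CDO with currents on $\varpi^{-1}(gU)$. By Lemma \ref{lem:rigid} these sheaves glue, and the result is unique and $G$-equivariant. An element $g$ acts on functions in the usual way and sends $J\xi$ to $J(\operatorname{Ad}_g\xi)$. The derivative of this action agrees with $(J\xi)_{(0)}$ on these generators, hence everywhere.
\end{proof}

\subsubsection{Remark}
By \ref{lem:rigid} and \ref{rem:levels}, every CDO on the Hopf surface with $\mathfrak{gl}_2$-currents and $k\neq-2$ is one of the $\cD_\kappa$. This applies to the sheaves of \cite{W}.

\subsection{The chiral algebra}
Consider the map
\[
\iota:V^\kappa(\fg)\otimes\Lambda\longrightarrow H^\bullet(X;\cD_\kappa),\qquad v\otimes f\mapsto f_{(-1)}v .
\]
The following three theorems are proved in \ref{ss:proofs}. In all of them $\kappa$ is compatible.

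\subsubsection{Theorem}\label{thm:main}
The map $\iota$ is injective. It is bijective if and only if none of the $t_i$ is a positive rational number. In that case it is an isomorphism of vertex superalgebras, where $\Lambda$ has the zero translation operator.

\subsubsection{Theorem}\label{thm:integer}
Suppose that $\fg$ has one simple factor, whose level $k$ is a nonnegative integer, and let $t=k+h^\vee$. Then $\iota$ is bijective in conformal weights $n\le t$.

For each long simple root $\alpha$ there is an element $w_\alpha$ of the Weyl group such that $\mu_\alpha=w_\alpha(\rho+t\alpha)-\rho$ is dominant. Let $d_\alpha$ be its length, and let $V_\mu$ denote the simple $\fg$-module of highest weight $\mu$. In conformal weight $t+1$ the cokernel of $\iota$ is isomorphic, as a graded $\fg$-module, to
\[
\bigoplus_{\alpha\ \text{long simple}}\bigl(V_{\mu_\alpha}[-d_\alpha]\oplus V_{\mu_\alpha}[-d_\alpha-1]\bigr)\otimes\Lambda .
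\]

\subsubsection{Theorem}\label{thm:hopf}
Let $X$ be the Hopf surface of \ref{ex:hopf} and let $k\ne-2$. Write $\chi_m$ for the character of the simple $\mathfrak{sl}_2$-module of dimension $m+1$. If $k+2=p/u$ with coprime positive integers $p$ and $u$, put
\[
S=\sum_{j\ge1}q^{ju(jp+1)}\chi_{2jp},
\]
and otherwise put $S=0$. Then the characters of $H^0(X;\cD_\kappa)$, $H^1(X;\cD_\kappa)$ and $H^2(X;\cD_\kappa)$ are $(1+S)Z$, $(1+2S)Z$ and $SZ$ respectively, where
\[
Z=\ch V^\kappa(\mathfrak{gl}_2)=\prod_{n\ge1}(1-q^n)^{-2}(1-e^{\alpha}q^n)^{-1}(1-e^{-\alpha}q^n)^{-1}.
\]

\subsection{Reduction to the flag manifold}
Let $\cW=\varpi_*\cD_\kappa$. Applying creation operators to functions identifies $\cD_\kappa$ on $U\times E$ with $\cO\otimes F$. Hence $\cW|_U=\cO_U\otimes F$, and $W$ is the space of its polynomial sections. Counting vector field factors filters each $\cW_n$ with vector bundles as quotients, so that $H^\bullet(Y;\cW_n)$ is finite dimensional.

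\subsubsection{Lemma}\label{lem:LH}
The map $w\otimes f\mapsto f_{(-1)}w$ is an isomorphism of $V^\kappa(\fg)$-modules
\[
H^\bullet(Y;\cW)\otimes\Lambda\longrightarrow H^\bullet(X;\cD_\kappa).
\]

\begin{proof}
Over $U$ we have $R^j\varpi_*\cD_\kappa=\cO_U\otimes H^j(E;\cO_E)\otimes F$. The operator $f_{(-1)}$ is multiplication by $f$ up to terms with fewer vector field factors. So $\cW\otimes\Lambda^j\to R^j\varpi_*\cD_\kappa$ is an isomorphism over $U$, and likewise over each translate of $U$. The Leray--Hirsch argument shows that the map in the statement is bijective.

For $f\in\Lambda$ we have $(J\xi)_{(0)}f=0$ because $G$ acts trivially on $\Lambda$, and $(J\xi)_{(r)}f=0$ for $r>0$ by weight. Hence $f_{(-1)}$ commutes with all modes of the currents.
\end{proof}

\subsection{Reduction to Lie algebra cohomology}
For a $\fg$-module $M$ on which $\fh$ acts semisimply, put
\[
\Gamma^i(M)=\bigoplus_{\mu}V_\mu\otimes H^i(\fg,\fh;V_\mu^*\otimes M),
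\]
where $V_\mu$ runs over the finite dimensional simple modules. Thus $\Gamma^0(M)$ is the sum of the finite dimensional submodules of $M$.

Let $M^\vee_\nu$ be the contragredient Verma module with integral highest weight $\nu$. By Kostant's form of the Borel--Weil--Bott theorem, $\Gamma^\bullet(M^\vee_\nu)$ vanishes if $\nu+\rho$ is singular. If $\mu=w(\nu+\rho)-\rho$ is dominant, it is $V_\mu$ placed in degree equal to the length of $w$. In particular, since $\C[U]=M_0^\vee$,
\begin{equation}\label{eq:triv}
\Gamma^\bullet(V_\mu\otimes\C[U])=V_\mu\quad\text{in degree }0 .
\end{equation}

\subsubsection{Proposition}\label{prop:zuck}
There is an isomorphism of graded $\fg$-modules $H^i(Y;\cW)\cong\Gamma^i(W)$. For $i=0$ it is restriction to $U$.

\begin{proof}
Every mode of a local section of $\cW$ acts on $\cO_U\otimes F$ by holomorphic differential operators. The generators $a_\alpha$ and $b_j$ are locally sums of $1$-forms and sections $f*J\xi$. Therefore the action of $g\in G$ on $\cW_n$, and the transition map between $U$ and $gU$, are given by matrices of differential operators which depend holomorphically on $g$.

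Consequently the bundles of infinite holomorphic jets of the local sheaves $\cO\otimes F_n$ glue to a $G$-equivariant bundle $\mathcal J_n$ with a flat connection. Its smooth de Rham complex is a fine resolution of $\cW_n$, since this is a local statement and it holds for $\cO$.

Tensor the complex of global sections with $V_\mu^*$ and take $K$-invariants. This commutes with cohomology, by averaging. Since $Y=K/T$, evaluation at the base point identifies the invariant forms with the standard complex $C^\bullet(\fg,\fh;V_\mu^*\otimes\widehat W_n)$. Here $\widehat W_n=\C[[y_\alpha]]\otimes F_n$ is the fiber of $\mathcal J_n$, with the natural action of $\fg$ on Taylor series. The complex involves only weight vectors of $\widehat W_n$. These are polynomial, because each weight space of $\C[U]$ is finite dimensional.
\end{proof}

\subsubsection{}
Let $W^{(i)}$ denote the vertex algebra $W$ of the simple factor $\fg_i$. The K\"unneth formula gives
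\begin{equation}\label{eq:kunneth}
\Gamma^\bullet(W)=V^\kappa(\fz)\otimes\bigotimes_i\Gamma^\bullet(W^{(i)}).
\end{equation}

\section{Wakimoto modules}
From here until \ref{ss:proofs} we assume that $\fg$ is simple. We write $k$ for the level, $t=k+h^\vee$, $V=V^k(\fg)$, and $\widehat\fg$ for the central extension of $\fg[z,z^{-1}]$. For a root $\alpha$ put $t_\alpha=2t/(\alpha,\alpha)$. Let $Q_+$ be the monoid generated by the positive roots.

\subsection{Weights of singular vectors}
For $\lambda\in\fh^*$ let $W_\lambda$ be the space $W$ on which the zero modes of the $b_j$ act through $\lambda$. It is a $\widehat\fg$-module by \eqref{eq:wak}. A vector has {\em degree $(n,\nu)$} if it lies in $\C[U]\otimes F_n$ and has weight $\lambda+\nu$. Let $P(n,\nu)$ be the dimension of the space of such vectors. It is also the corresponding dimension for the Verma module $\mathbb M_\lambda$ over $\widehat\fg$.

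\subsubsection{Lemma}\label{lem:weights}
\begin{enumerate}
\item The morphism $V\to W$ is injective.
\item The weights of $W_\lambda/z^{-1}\fn[z^{-1}]W_\lambda$ lie in $\lambda-Q_+$.
\item The weights of the $\fn[z]$-invariants of $W_\lambda$ lie in $\lambda+Q_+$.
\item $H^{>0}(\fn;W_n)=0$ for all $n$.
\end{enumerate}

\begin{proof}
Filter $W_\lambda$ by the degree in the $a_{\alpha,-r}$ and $b_{j,-r}$. The associated graded space is the ring of functions on the arc space of $B=T^*U\times\fh^*$. Negative modes of currents act on it by multiplication by the jets of the moment map $B\to\fg^*$. The algebra $\fn[z]$ acts on it through the action of $N$ on $B$.

The moment map is the Grothendieck--Springer map restricted to $U$, so it is generically \'etale. It therefore induces an injection on functions on arc spaces, which proves (1).

The $y_\alpha$, the $b_j$ and the components of the moment map along $\fn$ form a coordinate system on $B$. Hence $W_\lambda$ is generated over $z^{-1}\fn[z^{-1}]$ by the polynomials in $y_\alpha$, $a^*_{\alpha,-r}$ and $b_{j,-r}$. This proves (2).

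Finally, $B\cong N\times(\fn\oplus\fh)^*$ equivariantly for $H$, with $N$ acting on the first factor only. The symbol of an $\fn[z]$-invariant vector is thus a function on the arcs of $(\fn\oplus\fh)^*$, which proves (3). The same description shows that the associated graded space is, as an $\fn$-module, a sum of copies of $\C[N]$. This proves (4).
\end{proof}

\subsection{The determinant}
Let $I_\lambda$ be the $\widehat\fg$-module of level $k$ induced from the $\fg$-module $\C[U]\subset W_\lambda$, on which $z\fg[z]$ acts by zero. There are natural maps
\[
\mathbb M_\lambda\xrightarrow{\ \sigma\ }I_\lambda\xrightarrow{\ \phi\ }W_\lambda\xrightarrow{\ \psi\ }\mathbb M^\vee_\lambda ,
\]
whose composition is the Shapovalov map. The four modules have the same character. In monomial bases the maps depend polynomially on $(\lambda,t)$, and $\sigma$ does not depend on $t$.

For a root $\alpha$ of either sign and integers $r,m\ge1$ put
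\[
\Phi_{\alpha,r,m}=\langle\lambda+\rho,\alpha^\vee\rangle+rt_\alpha-m .
\]
By the Kac--Kazhdan formula \cite{KK}, the determinant of $\psi\phi\sigma$ in degree $(n,\nu)$ is the product of
\begin{equation}\label{eq:KK}
\prod_{\alpha}\prod_{r,m\ge1}\Phi_{\alpha,r,m}^{\,P(n-rm,\ \nu+m\alpha)},
\end{equation}
a power of $t$, and a nonzero polynomial in $\lambda$ alone.

\subsubsection{Proposition}\label{prop:det}
Up to a nonzero constant and a power of $t$, the determinant of $\phi$ in degree $(n,\nu)$ is the part of \eqref{eq:KK} with $\alpha>0$.

\begin{proof}
For $t\neq0$, the Sugawara operator $L_0$ acts on vectors of degree $(n,\nu)$ in $W_\lambda$ by
\begin{equation}\label{eq:sug}
n+(\lambda,\lambda+2\rho)/2t .
\end{equation}
Indeed, $W_\lambda\cong\mathbb M_\lambda$ for very general $(\lambda,t)$, and the formula extends by continuity. Hence a subquotient of $W_\lambda$ can have a singular vector of degree $(n,\nu)\neq(0,0)$ only if $(\lambda,t)$ lies on the hyperplane
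\[
\Pi_{n,\nu}:\qquad 2(\lambda+\rho,\nu)+(\nu,\nu)=2nt .
\]
If $\nu\ne0$, this hyperplane determines $(n,\nu)$. To see this, note that proportional equations have $(n',\nu')=c(n,\nu)$ and $(\nu',\nu')=c(\nu,\nu)$, so that $c=1$. The zero locus of $\Phi_{\alpha,r,m}$ is $\Pi_{rm,-m\alpha}$.

Suppose that $\psi$ has a kernel. The kernel contains a singular vector, so by \ref{lem:weights}(3) the point $(\lambda,t)$ lies on some $\Pi_{n,\nu}$ with $\nu\in Q_+$. A very general point of $\Pi_{rm,-m\alpha}$ with $\alpha>0$ lies on none of these. Hence no $\Phi_{\alpha,r,m}$ with $\alpha>0$ divides $\det\psi$.

Suppose that $\phi$ has a cokernel, and let $n\ge1$ be its lowest conformal degree. The part of the cokernel in this degree is a quotient of a subspace of $W_\lambda/z^{-1}\fn[z^{-1}]W_\lambda$. A vector of maximal weight in it is singular. By \ref{lem:weights}(2), the point $(\lambda,t)$ lies on some $\Pi_{n,\nu}$ with $n\ge1$ and $\nu\in-Q_+$. Hence $\det\phi$ is divisible neither by a $\Phi_{\alpha,r,m}$ with $\alpha<0$ nor by a nonconstant polynomial in $\lambda$ alone.

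Since $\det\sigma$ does not depend on $t$, the claim follows from \eqref{eq:KK}.
\end{proof}

\section{Cohomology}

\subsection{The sum formula}
Suppose that $t$ is a positive rational number. Let $R=\C[\epsilon]_{(\epsilon)}$, and let $\widetilde V$, $\widetilde I$, $\widetilde W$ be the modules $V$, $I_0$, $W$ defined over $R$ at level $k+\epsilon$. By Proposition \ref{prop:det} there is an exact sequence
\[
0\to\widetilde I\to\widetilde W\to C\to0 .
\]
The dimension over $\C$ of each graded piece of $C$ is the order of vanishing of the corresponding determinant. Hence
\begin{equation}\label{eq:chC}
\ch C=\sum_{(\alpha,r)}q^{rm}e^{-m\alpha}\,\ch V\cdot\ch M^\vee_0 .
\end{equation}
Here and below, $(\alpha,r)$ runs over the pairs with $\alpha>0$, $r\ge1$ and $rt_\alpha\in\Z$, and
\[
m=m(\alpha,r)=rt_\alpha+\langle\rho,\alpha^\vee\rangle .
\]

Put $T^i=\Gamma^i(C)$. This is an $R$-module of finite length in each conformal weight. We write $T^i[\epsilon]$ for the kernel of $\epsilon$ on it, and
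\[
\chi(\nu)=\sum_w\det(w)e^{w(\nu+\rho)}\Big/\sum_w\det(w)e^{w\rho}.
\]

\subsubsection{Proposition}\label{prop:sum}
\begin{enumerate}
\item We have $T^0=0$, $\Gamma^0(\widetilde W)=\widetilde V$, and $\Gamma^i(\widetilde W)=T^i$ for $i>0$.
\item There is an isomorphism $\Gamma^0(W)/V\cong T^1[\epsilon]$, and for $i>0$ there are exact sequences
\[
0\to T^i/\epsilon T^i\to\Gamma^i(W)\to T^{i+1}[\epsilon]\to0 .
\]
\item The characters satisfy
\[
\sum_{i>0}(-1)^{i-1}\ch T^i=\ch V\cdot\sum_{(\alpha,r)}q^{rm}\chi(rt_\alpha\alpha).
\]
\end{enumerate}

\begin{proof}
As a $\fg$-module, $\widetilde I=\widetilde V\otimes\C[U]$. By \eqref{eq:triv}, $\Gamma^\bullet(\widetilde I)=\widetilde V$ in degree zero. Hence $\Gamma^i(\widetilde W)=T^i$ for $i>0$, and $\Gamma^0(\widetilde W)/\widetilde V=T^0$. The module $\widetilde W/\widetilde V$ is torsion free by \ref{lem:weights}(1), so $T^0=0$. This proves (1).

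Part (2) is the long exact sequence of $0\to\widetilde W\xrightarrow{\epsilon}\widetilde W\to W\to0$.

The Euler characteristic of $C^\bullet(\fg,\fh;V^*_\mu\otimes M)$ depends linearly on $\ch M$. So \eqref{eq:chC} and the Borel--Weil--Bott theorem give
\[
\sum_i(-1)^i\ch T^i=\ch V\cdot\sum_{(\alpha,r)}q^{rm}\chi(-m\alpha).
\]
Since $\rho-m\alpha=s_\alpha(\rho+rt_\alpha\alpha)$, we have $\chi(-m\alpha)=-\chi(rt_\alpha\alpha)$. This proves (3).
\end{proof}

\subsubsection{Corollary}\label{cor:nonzero}
If $t$ is a positive rational number, then $\Gamma^i(W)\ne0$ for some $i>0$.

\begin{proof}
By \ref{prop:sum}(2) it suffices to show that the sum in \ref{prop:sum}(3) is not zero. Let $\theta$ be the highest root, and choose $r$ such that $A=rt$ is a large integer. The pair $(\theta,r)$ contributes the character of $V_{A\theta}$.

A term $\chi(A'\alpha)$ with $A'>0$ can cancel it only if $w(\rho+A'\alpha)=\rho+A\theta$ for some $w$. Then $A'w\alpha-A\theta=\rho-w\rho$ is bounded independently of $A$. For large $A$ this forces $w\alpha=\theta$, and so $w\rho\in\rho+\Z\theta$. Comparing lengths gives $w\rho=\rho$ or $w\rho=s_\theta\rho$. In the second case $\alpha=-\theta$, which is not positive. In the first case the term is the one we started from.
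\end{proof}

\subsection{Integer levels}

\subsubsection{Lemma}\label{lem:integer}
Suppose that $k$ is a nonnegative integer. Then $T^\bullet$ vanishes in conformal weights $n\le t$. In weight $t+1$ it is killed by $\epsilon$, and in the notation of \ref{thm:integer} it equals $\bigoplus_\alpha V_{\mu_\alpha}[-d_\alpha-1]$.

\begin{proof}
We have $rm\ge t+1$, with equality exactly when $r=1$ and $\alpha$ is long and simple. By \eqref{eq:chC}, $C_n=0$ for $n\le t$, and $C_{t+1}$ has the character of $\bigoplus_\alpha M^\vee_{-(t+1)\alpha}$, the sum being over the long simple roots.

Consider the affine Weyl group generated by the Weyl group and the translations by $t$ times the long roots. Since $(\rho,\theta)=h^\vee-1<t$, the point $\rho$ lies in the interior of an alcove, and its stabilizer is trivial. So the weights $\rho+t\alpha$ are regular and pairwise non-conjugate under the Weyl group. Since $\rho-(t+1)\alpha=s_\alpha(\rho+t\alpha)$, the decomposition of $C_{t+1}$ by central characters has the form $\bigoplus_\alpha C^\alpha$ with $\ch C^\alpha=\ch M^\vee_{-(t+1)\alpha}$.

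The action of $\fn$ on $W$ does not depend on the level. So $\widetilde W_{t+1}$ has no higher $\fn$-cohomology, by \ref{lem:weights}(4). The same is true of $\widetilde I_{t+1}=\widetilde V_{t+1}\otimes\C[N]$, and hence of $C^\alpha$. Taking Euler characteristics, we find that the $\fn$-invariants of $C^\alpha$ form a single line, of highest weight. The canonical map $C^\alpha\to M^\vee_{-(t+1)\alpha}$ is therefore injective, and it is bijective by comparison of characters.

All endomorphisms of this module are scalar, so $\epsilon$ acts by zero. Finally, $\langle\rho+t\alpha,\alpha^\vee\rangle>0$, so $w_\alpha s_\alpha$ has length $d_\alpha+1$. The claim follows from the Borel--Weil--Bott theorem.
\end{proof}

\subsection{Rank one}
Let $\fg=\mathfrak{sl}_2$ and let $t=p/u$ with coprime positive integers $p$ and $u$. Let $\mathbb V(a)$ be the $\widehat\fg$-module of level $k$ induced from the simple $\fg$-module of dimension $a+1$, and let $\mathbb L(a)$ be its simple quotient. Both are graded by the Sugawara operator $L_0$.

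We use the known structure of these modules (\cite{M}; see also \cite{MY} and \cite{ACGY}). If $p=1$, then $\mathbb V(2j)$ is simple. If $p\ge2$, then $\mathbb V(2jp)$ has length two, with composition factors $\mathbb L(2jp)$ and $\mathbb L(2(j+1)p-2)$. In either case no simple module occurs twice in $\bigoplus_{j\ge1}\mathbb V(2jp)$.

\subsubsection{Proposition}\label{prop:sl2}
We have $T^i=0$ for $i\ne1$ and $\epsilon T^1=0$. Moreover $\ch T^1=S\cdot\ch V$, where $S$ is the series of \ref{thm:hopf}.

\begin{proof}
The complex defining $\Gamma^\bullet$ lies in degrees $0$, $1$, $2$. Proposition \ref{prop:zuck} and \eqref{eq:kunneth}, applied to the Hopf surface, show that $\Gamma^2(W)=0$, since $Y=\mathbb P^1$. Hence $T^2=0$ by \ref{prop:sum}(2). The pairs in \ref{prop:sum}(3) have $r=ju$ and $m=jp+1$ with $j\ge1$. Therefore
\begin{equation}\label{eq:T1}
\ch T^1=S\cdot\ch V=\sum_{j\ge1}\ch\mathbb V(2jp).
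\end{equation}

Next we make $T^1$ a $\widehat\fg$-module. Let $W'=\widetilde W\otimes_R\C(\epsilon)$. By \ref{prop:sum}(1), $\Gamma^1(W')=0$. So $T^1=\Gamma^1(\widetilde W)$ is the cokernel of
\[
\Gamma^0(W')\longrightarrow\Gamma^0(W'/\widetilde W).
\]
The adjoint action of $\fg$ on $\widehat\fg$ is locally finite, so $\Gamma^0$ of a $\widehat\fg$-module is a $\widehat\fg$-submodule. Thus $T^1$ is a graded $\widehat\fg$-module over $R$, of level $k+\epsilon$.

The layers $\epsilon^aT^1/\epsilon^{a+1}T^1$ are graded $\widehat\fg$-modules of level $k$, and their characters add up to \eqref{eq:T1}. Hence no simple module occurs in two different layers. But $\epsilon T^1/\epsilon^2T^1$ is a quotient of $T^1/\epsilon T^1$. It must therefore vanish, and $\epsilon T^1=0$ by Nakayama's lemma.
\end{proof}

\subsection{The chiral algebra of a compact Lie group}\label{ss:proofs}
We return to the setting of Section 3. By \ref{lem:LH}, \ref{prop:zuck}, \eqref{eq:kunneth} and \ref{lem:weights}(1), the map $\iota$ is injective, and its cokernel is the graded $\fg$-module
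\begin{equation}\label{eq:coker}
\bigl(\Gamma^\bullet(W)/V^\kappa(\fg)\bigr)\otimes\Lambda .
\end{equation}

\subsubsection{Proof of \ref{thm:main}}
If some $t_i$ is a positive rational number, then \eqref{eq:coker} is nonzero by \ref{cor:nonzero} and \eqref{eq:kunneth}.

Suppose that no $t_i$ is a positive rational number. Let $L^{(i)}$ and $L^{\fz}$ be the Sugawara operators $L_0$ of $\fg_i$ and of $\fz$. By \eqref{eq:sug} with $\lambda=0$, and its evident analogue for $\fz$, each of them acts on $W$ as the conformal weight of the corresponding tensor factor. They are $G$-invariant differential operators on $\cW_n$. Hence they are diagonalizable on $\cW_n$ and on its cohomology, with eigenvalues in $\{0,\dots,n\}$, and their sum is $n$.

Let $M$ be either $H^j(Y;\cW)$ with $j>0$ or $H^0(Y;\cW)/V^\kappa(\fg)$. Then $M_0=0$, because $\cW_0=\cO_Y$. Suppose that $M\ne0$, and let $n>0$ be its lowest conformal weight. The finite dimensional $\fg$-module $M_n$ is killed by $z\fg[z]$ and by $\fz$, so $L^\fz$ vanishes on it. On a summand $V_\mu$ of $M_n$, the operator $L^{(i)}$ acts by
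\[
(\mu_i,\mu_i+2\rho_i)/2t_i .
\]
This number is a nonnegative integer, and its numerator is a nonnegative rational number. By the assumption on $t_i$ it is zero. Summing over $i$ gives $n=0$, a contradiction. Thus $\iota$ is bijective.

It remains to identify the vertex algebra structure. An element $f\in\Lambda$ commutes with the currents, and hence so does $\partial f$, which lies in the weight one part $\fg\otimes\Lambda$. Invariance under the zero modes places $\partial f$ in $\fz\otimes\Lambda$. It is also killed by the modes $(J\xi)_{(1)}$, and $\kappa$ is nondegenerate on $\fz$. Hence $\partial f=0$. So $\Lambda$ and $V^\kappa(\fg)$ are commuting vertex subalgebras, and $\iota$ is a morphism of vertex superalgebras. \qed

\subsubsection{Proof of \ref{thm:integer}}
Combine \eqref{eq:coker} and \eqref{eq:kunneth} with \ref{prop:sum}(2) and Lemma \ref{lem:integer}. \qed

\subsubsection{Proof of \ref{thm:hopf}}
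Here $\Lambda=\C\oplus\C[-1]$. If $k+2$ is not a positive rational number, apply Theorem \ref{thm:main}. Otherwise \ref{prop:sum}(2), \ref{prop:sl2} and \eqref{eq:kunneth} show that $H^0(Y;\cW)$ and $H^1(Y;\cW)$ have characters $(1+S)Z$ and $SZ$. The result follows from Lemma \ref{lem:LH}. \qed

\end{document}
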